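\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\TTT}{\ensuremath{\mathsf{TT}_{\triangle}}}
\newcommand{\Sig}{\ensuremath{\mathsf{Sig}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RR}{\mathsf{R}}
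\newcommand{\CC}{\mathsf{C}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Ext}{\Pi^{\mathrm{ext}}}

\title{Directed univalence for structures\\ in triangulated type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gratzer, Weinberger, and Buchholtz constructed in triangulated type theory a directed univalent universe $\Sp$: an $(\infty,1)$-category of groupoids whose arrows are functions. They conjectured a structure homomorphism principle, according to which the arrows between structures built on $\Sp$ are the expected homomorphisms.

We extend their theorem from the universe to every signature of a dependent type theory with covariant and contravariant sorts. The models of such a signature form an $(\infty,1)$-category whose hom-types are computed by recursion on the signature. This covers algebraic theories, higher inductive-inductive signatures, and higher-order structures, with no truncation hypotheses.

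We also show that the result is sharp in two respects. A simply typed signature of any order satisfies the principle exactly when none of its operations has an argument of mixed variance. And every closed directed univalent universe of groupoids maps fully faithfully into $\Sp$, even if it is not assumed to be a category.
\end{abstract}

\section{Introduction}

Univalence describes the identifications between types. Much of its usefulness comes from the structure identity principle, which turns this into a description of the identifications between types with structure~\cite{hott}. That principle is indifferent to the shape of the structure. It applies equally well to a type $X$ equipped with any one of
\[
  m : X \to X \to X, \qquad
  \mathsf{isOpen} : (X \to \Bool) \to \mathsf{Prop}, \qquad
  \mathsf{fix} : (X \to X) \to X .
\]
These three examples behave differently once maps need not be invertible. The first has its usual homomorphisms. The second has continuous maps, which carry points forwards and open sets backwards. For the third one can still say what it means for a function to preserve the operation, but such functions do not compose. A directed version of the principle must therefore say which structures it applies to.

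\subsection{Directed univalence for structures}

Simplicial type theory~\cite{rs} adds a directed interval $\I$ to homotopy type theory. The arrows of a type $X$ are the functions $\I\to X$, and $(\infty,1)$-categories are the types satisfying the Segal and Rezk conditions. Gratzer, Weinberger, and Buchholtz~\cite{gwb} introduced a modal variant, triangulated type theory (\TTT). Their main theorem is that it contains a universe $\Sp$ of groupoids which is a category and is \emph{directed univalent}:
\[
  \hom_{\Sp}(A,B) \simeq (A\to B).
\]

\begin{convention}
Throughout, categories are $(\infty,1)$-categories and groupoids are $\infty$-groupoids.
\end{convention}

Following a proposal of Weaver and Licata~\cite{wl}, they conjecture a \emph{structure homomorphism principle} for structures built on $\Sp$, and verify it in examples such as pointed spaces and monoids~\cite[\S7.3]{gwb}. Directed univalence has since been extended to a universe of categories~\cite{gwbcat} and to simplicial objects in any $\infty$-topos~\cite{crs}. Both papers treat further examples of the principle. Our aim is a general theorem.

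We write $\Sp^+$ for $\Sp$ and $\Sp^-$ for its dual, whose arrows from $A$ to $B$ are the functions $B\to A$. A \emph{signature} $\Gamma$ is a context of a dependent type theory with two universes $\Un^+$ and $\Un^-$, dependent sums, identity types, and dependent products (Definition~\ref{def:sig}). The essential restriction is that the domain of a product, if it mentions the structure being specified, lies in one of the two universes. Reading $\Un^\pm$ as $\Sp^\pm$ gives a type $\sem\Gamma$ of models. Separately, a recursion on syntax defines a type $\Gamma^\RR(M,N)$ of homomorphisms. The clauses of this recursion use neither the interval nor the modalities.

\begin{theorem}[Structure homomorphism principle]\label{thm:main}
For every signature $\Gamma$, \TTT{} proves that $\sem\Gamma$ is a category and that
\[
  \prod_{M,N:\sem\Gamma}\ \hom_{\sem\Gamma}(M,N)\simeq\Gamma^\RR(M,N).
\]
These equivalences commute with substitutions between signatures. For $\Gamma=(X:\Un^\pm)$ they are given by directed univalence.
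\end{theorem}

The main theorem of~\cite{gwb} is the case $\Gamma=(X:\Un^+)$, and it is a base case of our induction. The main new step concerns dependent products. We show that a family over a simplex with values in $\Sp^\pm$ is a mapping cylinder. A product over it is then a pullback, from which both its arrows and its composites can be read off.

\subsection{The limits of directed univalence}

One would like to remove the restriction on domains. We prove that this is impossible, and that for simple types it cannot be relaxed for even one signature. Call a simple type \emph{mixed} if it has both a covariant and a contravariant occurrence of sorts. If some operation of a simply typed signature has an argument of mixed type, then both conclusions of Theorem~\ref{thm:main} fail in the standard model of \TTT. Otherwise Theorem~\ref{thm:main} applies (Theorem~\ref{thm:dichotomy}).

One might also hope for a larger universe of groupoids, possibly one that is not a category. There is none. Any equivalence between arrows and functions in a universe of groupoids forces its tautological family to be covariant, and a closed such universe maps fully faithfully into $\Sp$ (Theorem~\ref{thm:largest}).

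\subsection{Contributions}

\begin{itemize}
\item We compute arrows and composites in dependent products over $\Sp^\pm$ (Section~\ref{sec:products}).
\item We prove the structure homomorphism principle for all signatures (Section~\ref{sec:shp}).
\item We classify the simply typed signatures which satisfy it, and we characterize $\Sp$ by directed univalence (Section~\ref{sec:sharp}).
\item We derive the conjectured algebraic cases, some higher-order cases, and free theorems for types such as that of the Church numerals (Section~\ref{sec:consequences}).
\end{itemize}

\section{A primer on triangulated type theory}\label{sec:primer}

We work in \TTT{} as defined in~\cite[\S3]{gwb} and add no axioms. It extends homotopy type theory with a set $\I$, which is a bounded distributive lattice with $0\neq1$, and with several modalities. The only modality we mention is $\flat$, which preserves finite limits. Data annotated by $\flat$ are called \emph{crisp}, and closed terms are crisp. One of the axioms says that \emph{cubes separate}: a crisp map $X\to Y$ is an equivalence if each $\flat(\I^n\to X)\to\flat(\I^n\to Y)$ is.

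The standard model consists of presheaves of spaces on the category of posets $[1]^n$ and monotone maps. Its $0$-truncated types behave as in the topos of presheaves of sets on that category, which we call cubical sets~\cite[\S4]{gwb}. We use the model only in Section~\ref{sec:mixed}.

\subsection{Categories and families}

We use the shapes
\[
  \Delta^n=\{t:\I^n\mid t_1\ge\dots\ge t_n\},\quad
  \Lambda^2_1=\{(i,j)\mid i=1\lor j=0\},\quad
  \partial\I=\{i\mid i=0\lor i=1\}.
\]
The type $\hom_X(x_0,x_1)$ is the fiber of $X^\I\to X\times X$. For a family $T:X\to\UU$ and an arrow $x:\I\to X$, the type $\hom^T_x(a_0,a_1)$ is the fiber of $\prod_iT(x\,i)\to T(x\,0)\times T(x\,1)$.

A family $T:X\to\UU$ is \emph{orthogonal} to $K\to L$ if, for every $x:L\to X$, restriction from sections of $T\circ x$ over $L$ to sections over $K$ is an equivalence. The maps to which $T$ is orthogonal are closed under composition, pushout, retracts, and product with any type. If $T$ is orthogonal to $f$ and to $g\circ f$, it is orthogonal to $g$.

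We call $T$ \emph{inner}, \emph{covariant}, or \emph{contravariant} if it is orthogonal to $\Lambda^2_1\to\Delta^2$, to $\{0\}\to\I$, or to $\{1\}\to\I$, respectively. A covariant $A:\I\to\UU$ has a transport map $\coe_A:A(0)\to A(1)$.

A type is \emph{Segal} if it is inner over $1$, and \emph{simplicial} if it is null for all the propositions $i\le j\lor j\le i$. A Segal type is \emph{Rezk} exactly when it is null for the walking bi-invertible arrow $\mathbb E$ (see \cite[\S4.2]{bw} and \cite[\S2.1]{gwbcat}). We call a type \emph{local} if it is simplicial and $\mathbb E$-null. A \emph{category} is then a local Segal type. A \emph{groupoid} is a simplicial $\I$-null type, and every groupoid is a category. Since locality is a nullity condition, local types are closed under dependent sums, identity types, and dependent products with arbitrary domain~\cite{rss}.

\subsection{The universes $\Sp^+$ and $\Sp^-$}

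\begin{proposition}[{\cite[\S\S5--6]{gwb}}]\label{prop:S}
There is a subtype $\Sp^+$ of the universe $\UU$ with the following properties.
\begin{enumerate}
\item[(S1)] Its elements are groupoids and every family $X\to\Sp^+$ is covariant. Conversely, every crisp covariant family $X\to\UU$ factors through $\Sp^+$.
\item[(S2)] It contains the crisp groupoids in $\UU$ and the propositions $i=1$. It is closed under dependent sums, identity types, and coequalizers, and hence under pushouts.
\item[(S3)] For crisp $n$ and any $A,B:\Delta^n\to\Sp^+$, a map $\prod_t A(t)\to B(t)$ is a fiberwise equivalence if it is an equivalence at each of the $n+1$ vertices.
\item[(S4)] It is a category, and $A\mapsto(A(0),A(1),\coe_A)$ is an equivalence from $\I\to\Sp^+$ to $\sum_{A_0,A_1:\Sp^+}(A_0\to A_1)$.
\end{enumerate}
\end{proposition}

The pushouts in (S2) are those of $\UU$. As we rely on this, we recall the reason. By (S1) it is enough that the pushout of the generic span in $\Sp^+$ be covariant. Covariance of $\tilde A\to X$ says that $\tilde A^\I\to\tilde A\times_XX^\I$ is an equivalence. The target preserves pushouts in $\tilde A$, and the source preserves crisp pushouts because $(-)^\I$ has a right adjoint on crisp types in \TTT.

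The axioms of \TTT{} are invariant under reversing the order of $\I$. Reversing the order throughout Proposition~\ref{prop:S} gives a subtype $\Sp^-$ with the dual properties: its families are contravariant, and $\hom_{\Sp^-}(A_0,A_1)\simeq(A_1\to A_0)$. Inner families, categories, and groupoids are self-dual notions. We let $\epsilon$ range over $\{+,-\}$.

\section{Dependent products over $\Sp^\pm$}\label{sec:products}

Inner families are not closed under dependent products in general. In this section we show that they are closed under products whose domain lies in $\Sp^\epsilon$. For $A:\Delta^n\to\UU$ we write $\Sec(A)=\prod_tA(t)$.

\begin{lemma}\label{lem:inner}
Let $A:\Delta^2\to\Sp^+$. Evaluation at $(0,0)$ identifies both the sections of $A$ over $\Delta^2$ and its sections over $\Lambda^2_1$ with $A(0,0)$. Consequently every family $X\to\Sp^\epsilon$ is inner.
\end{lemma}

\begin{proof}
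By (S1), families in $\Sp^+$ are orthogonal to $\{0\}\to\I$, hence to $\{(0,0)\}\to\I\times\{0\}\to\I^2$. The map $\{(0,0)\}\to\Delta^2$ is a retract of this composite via $(i,j)\mapsto(i,i\land j)$. The map $\{(0,0)\}\to\Lambda^2_1$ is a composite of two pushouts of $\{0\}\to\I$. Innerness follows by 2-out-of-3, and the case $\epsilon=-$ is dual.
\end{proof}

\subsection{Cylinders and their sections}

\begin{lemma}\label{lem:cylinder}
Let $n\in\{1,2\}$ and $A:\Delta^n\to\Sp^+$. For each $t:\Delta^n$ the following square is a pushout, where the horizontal maps evaluate at $t$ and the vertical maps are projections.
\[
\begin{tikzcd}
(t_1=1)\times\Sec(A)\ar[r]\ar[d] & (t_1=1)\times A(t)\ar[d]\\
\Sec(A)\ar[r] & A(t)
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
By (S1) and Lemma~\ref{lem:inner}, evaluation $\Sec(A)\to A(\vec0)$ is an equivalence, so $\Sec(A)$ lies in $\Sp^+$. By (S2) so does the pushout $Z(t)$ of the displayed span. By (S3) it now suffices to check that $Z(t)\to A(t)$ is an equivalence when $t$ is a vertex.

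At $\vec0$ the proposition $t_1=1$ is empty, and the comparison map is the evaluation $\Sec(A)\to A(\vec0)$. At every other vertex $t_1=1$ holds, so both vertical maps are equivalences and the square is a pushout.
\end{proof}

Given $A:\Delta^n\to\UU$, a family $B(t,a)$ for $a:A(t)$, and a subtype $K\subseteq\Delta^n$, put
\[
  P(K)=\prod_{t:K}\prod_{a:A(t)}B(t,a),\qquad
  Q(K)=\prod_{u:\Sec(A)}\prod_{t:K}B(t,u\,t).
\]
The map $g\mapsto\lambda u\,t.\,g\,t\,(u\,t)$ from $P(K)$ to $Q(K)$ commutes with restriction.

\begin{lemma}\label{lem:pullback}
Let $A:\Delta^n\to\Sp^\epsilon$ and let $B$ be arbitrary. The square
\[
\begin{tikzcd}
P(\Delta^n)\ar[r]\ar[d] & Q(\Delta^n)\ar[d]\\
P(K)\ar[r] & Q(K)
\end{tikzcd}
\]
is a pullback when $K\subseteq\Delta^n$ is $\partial\I\subseteq\I$ or $\Lambda^2_1\subseteq\Delta^2$. It is also a pullback for $\{1\}\subseteq\I$ if $\epsilon=+$, and for $\{0\}\subseteq\I$ if $\epsilon=-$.
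\end{lemma}

\begin{proof}
By duality we may take $\epsilon=+$. In each case $K$ contains the face $D=\{t\mid t_1=1\}$. The dependent universal property of the pushout in Lemma~\ref{lem:cylinder} presents $\prod_{a}B(t,a)$ as the pullback of
\[
  \prod_uB(t,u\,t)\ \longrightarrow\
  \Bigl(t_1=1\to\prod_uB(t,u\,t)\Bigr)\ \longleftarrow\
  \Bigl(t_1=1\to\prod_aB(t,a)\Bigr).
\]
Taking the product over all $t$ in a subtype $L\supseteq D$ gives $P(L)\simeq Q(L)\times_{Q(D)}P(D)$. Apply this to $L=\Delta^n$ and to $L=K$, and use the pasting law for pullbacks.
\end{proof}

\subsection{Closure properties}

\begin{corollary}\label{cor:pi}
Let $A:X\to\Sp^\epsilon$, let $B$ be a family over $\sum_xA(x)$, and put $\Pi(x)=\prod_{a:A(x)}B(x,a)$.
\begin{enumerate}
\item If $B$ is inner, so is $\Pi$.
\item For every $x:\I\to X$, application is an equivalence
\[
  \hom^\Pi_x(g_0,g_1)\simeq\prod_{u:\Sec(A\circ x)}\hom^B_{(x,u)}\bigl(g_0(u\,0),g_1(u\,1)\bigr).
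\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), restrict along a map $\Delta^2\to X$. Since $B$ is inner, $Q(\Delta^2)\to Q(\Lambda^2_1)$ is a product of equivalences. Its base change $P(\Delta^2)\to P(\Lambda^2_1)$ is therefore an equivalence. For (2), compare the fibers of the vertical maps in Lemma~\ref{lem:pullback} for $K=\partial\I$.
\end{proof}

The next closure property is a variant of one in~\cite[\S5.3]{gwb}, with $\Sp^-$ taking the place of the opposite modality.

\begin{corollary}\label{cor:small}
If $A:\Sp^{-\epsilon}$ and $B:A\to\Sp^\epsilon$, then $\prod_{a:A}B(a)$ lies in $\Sp^\epsilon$.
\end{corollary}

\begin{proof}
Take $\epsilon=+$. By (S1) it suffices to show that the product is covariant as a family over the closed type $\sum_{A:\Sp^-}(A\to\Sp^+)$. Over an arrow of this type, $P(\I)\to P(\{0\})$ is a base change of $Q(\I)\to Q(\{0\})$ by Lemma~\ref{lem:pullback}. The latter is an equivalence because $B$ is covariant.
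\end{proof}

\section{The structure homomorphism principle}\label{sec:shp}

\subsection{Signatures and their models}

We follow Kaposi and Kov\'acs~\cite{kk} in presenting signatures as contexts of a type theory. Its judgments are made relative to an \emph{ambient} context of \TTT, which supplies parameters. Ambient expressions cannot mention the variables of the signature.

\begin{definition}\label{def:sig}
The dependent type theory \Sig{} has the types
\[
  T ::= \Un^\epsilon \mid \El\,A \mid 1 \mid \Sigma_{x:T}\,T' \mid t=_Tt'
  \mid \Pi_{x:\El\,A}\,T \mid \Ext_{k:K}\,T \mid \lceil G\rceil .
\]
Here $A$ is a \emph{code}, that is, a term of $\Un^+$ or $\Un^-$, and it is part of the syntax of $\Pi_{x:\El\,A}\,T$. The external product $\Ext$ binds an ambient variable of any ambient type $K$. Finally $G$ is an ambient groupoid, and each ambient $g:G$ gives a term $\lceil g\rceil:\lceil G\rceil$.

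The unit type, sums, both kinds of product, and identity types have their usual introduction, elimination, and $\beta$-rules. All of these except identity types have $\eta$-rules. The universe $\Un^\epsilon$ has the following codes, which $\El$ decodes judgmentally:
\begin{itemize}
\item $1$, and $\lceil G\rceil$ for $G:\Sp^\epsilon$;
\item sums and identity types of codes in $\Un^\epsilon$;
\item $\Pi_{x:\El\,A}\,B$ for $A:\Un^{-\epsilon}$ and $B:\Un^\epsilon$;
\item $\Ext_{k:K}\,B$ for $K:\Sp^{-\epsilon}$ and $B:\Un^\epsilon$.
\end{itemize}
A \emph{signature} is a context of \Sig.
\end{definition}

We often omit $\El$ and $\lceil-\rceil$. For instance, if $X:\Un^+$ then $X\to\Bool$ has a code in $\Un^-$, so it can be the domain of a further product. The type $X\to X$ is well formed, but these rules give it no code.

The interpretation $\sem-$ sends $\Un^\epsilon$ to $\Sp^\epsilon$, $\El$ to the inclusion $\Sp^\epsilon\to\UU$, and $\lceil G\rceil$ to $G$. It sends the remaining type and term formers to those of \TTT, and contexts to iterated sums. The codes are interpreted by (S2), its dual, and Corollary~\ref{cor:small}. The elements of $\sem\Gamma$ are the \emph{models} of $\Gamma$.

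\begin{lemma}\label{lem:category}
For each type $\Gamma\vdash T$, the family $\sem T$ is inner and has local fibers. Hence $\sem\Gamma$ is a category.
\end{lemma}

\begin{proof}
We use induction on $T$. The families $\sem{\Un^\epsilon}$, $\sem1$, and $\sem{\lceil G\rceil}$ are constant at categories. The family $\sem{\El\,A}$ is an inner family of groupoids by Lemma~\ref{lem:inner}. All the remaining type formers preserve locality, so it remains to check that they preserve innerness.

For a sum, restriction from $\Delta^2$ to $\Lambda^2_1$ is a fiberwise equivalence over an equivalence. For $t=_Tt'$ it is, by function extensionality, the action on paths of the restriction map for $T$. For an external product it is a product of equivalences. The case $\Pi_{x:\El\,A}\,T$ is Corollary~\ref{cor:pi}(1). Finally, $\sem\Gamma$ is an iterated sum of such families, so it is local and inner over $1$.
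\end{proof}

\subsection{Homomorphisms}\label{sec:homs}

Call $R:A_0\to A_1\to\UU$ \emph{$(+)$-functional} if $\sum_{a_1}R(a_0,a_1)$ is contractible for all $a_0$, and \emph{$(-)$-functional} if $\sum_{a_0}R(a_0,a_1)$ is contractible for all $a_1$. By univalence, taking graphs identifies these relations with functions $A_0\to A_1$ and $A_1\to A_0$, respectively.

We define homomorphisms by the binary parametricity translation of~\cite{bjp}, with functional relations at the universes. A context gives a family $\Gamma^\RR(M_0,M_1)$. Over $r:\Gamma^\RR(M_0,M_1)$, a type gives a family $T^\RR(a_0,a_1)$ for $a_v:\sem T(M_v)$. A term gives an element $t^\RR:T^\RR(t_0,t_1)$, where $t_v=\sem t(M_v)$. We suppress $r$, and show the relatedness of a newly bound variable as a subscript. Contexts are treated as iterated sums, and the clauses for types are
\begin{align*}
(\Un^\epsilon)^\RR(A_0,A_1) &= \{R:A_0\to A_1\to\UU\mid R\text{ is $\epsilon$-functional}\},\\
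(\El\,A)^\RR(a_0,a_1) &= A^\RR(a_0,a_1),\\
(\Sigma_{x:T}\,T')^\RR((a_0,b_0),(a_1,b_1)) &= \textstyle\sum_{s:T^\RR(a_0,a_1)}(T')^\RR_s(b_0,b_1),\\
(\Pi_{x:\El\,A}\,T)^\RR(g_0,g_1) &= \textstyle\prod_{a_0,a_1}\prod_{s:A^\RR(a_0,a_1)}T^\RR_s(g_0\,a_0,g_1\,a_1),\\
(\Ext_{k:K}\,T)^\RR(g_0,g_1) &= \textstyle\prod_{k:K}T^\RR(g_0\,k,g_1\,k),\\
(t=_Tt')^\RR(p_0,p_1) &= \bigl((t_0,t_1,t^\RR,\refl,\refl)=(t'_0,t'_1,(t')^\RR,p_0,p_1)\bigr),\\
\lceil G\rceil^\RR(g_0,g_1) &= (g_0=g_1),\qquad 1^\RR=1.
\end{align*}
The identification of tuples is formed in $\sum_{b_0,b_1}T^\RR(b_0,b_1)\times(t_0=b_0)\times(t_1=b_1)$. It amounts to a dependent path from $t^\RR$ to $(t')^\RR$ over $(p_0,p_1)$.

Variables, pairs, projections, abstraction, and application translate to the same constructs. The terms $\refl$ and $\lceil g\rceil$ translate to $\refl$. Path induction translates to a single path induction on the identification of tuples, so its $\beta$-rule is preserved judgmentally.

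A code translates to the relation of the type it names, and we must check that this relation is functional. Take $\epsilon=+$, the other case being dual.
\begin{itemize}
\item For $1$ and $\lceil G\rceil$ this is immediate. For sums and external products it holds because contractible types are closed under sums and products.
\item For an identity type of $A$, use path induction on $p_0$. The sum over $p_1$ is then equivalent to an identity type of the contractible type $\sum_{b}A^\RR(t_0,b)$.
\item For $\Pi_{x:\El\,A}\,B$, the relation $A^\RR$ is the graph of some $f:A_1\to A_0$. The sum over $g_1$ is equivalent to $\prod_{a:A_1}\sum_bB^\RR(g_0(f\,a),b)$, which is contractible.
\end{itemize}

These clauses give the familiar notion of homomorphism. If $A,B:\Un^+$ are sent to the graphs of $f$ and $f'$, then $(A\to B)^\RR(g_0,g_1)$ is equivalent to $\prod_a f'(g_0\,a)=g_1(f\,a)$. We use the relational form because it preserves all judgmental equalities.

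\subsection{Arrows are homomorphisms}

Since types contain terms, an induction comparing $\hom^{\sem T}$ with $T^\RR$ must also compare the two actions of every term, compatibly with substitution. We arrange this by a third translation, which relates arrows to homomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:category} it remains to construct the equivalences. For each context we define a family $\Gamma^\CC(\gamma,r)$, where $\gamma:\I\to\sem\Gamma$ and $r:\Gamma^\RR(\gamma\,0,\gamma\,1)$. A triple $(\gamma,r,c)$ with $c:\Gamma^\CC(\gamma,r)$ is an \emph{instance} of $\Gamma$. Over an instance, put
\[
  T^\partial=\sem T(\gamma\,0)\times\sem T(\gamma\,1),\qquad
  T^\arr=\prod_i\sem T(\gamma\,i),\qquad
  T^\rel=\sum_{(a_0,a_1):T^\partial}T^\RR(a_0,a_1).
\]
We construct the following data simultaneously, by recursion on syntax.
\begin{enumerate}
\item For each type, a family $T^\CC(a,s)$ for $a:T^\arr$ and $s:T^\RR(a\,0,a\,1)$. Writing $T^\tot=\sum_{a,s}T^\CC(a,s)$, we obtain a span $T^\arr\leftarrow T^\tot\to T^\rel$ over $T^\partial$.
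\item For each type, a proof that this span is \emph{exact}, meaning that both legs are equivalences.
\item For each term $t:T$, an element $t^\CC:T^\CC(\sem t\circ\gamma,t^\RR)$. We write $\mathbf t:T^\tot$ for the resulting triple.
\end{enumerate}
Contexts are again treated as iterated sums. Thus an instance of $(\Gamma,x:T)$ is an instance of $\Gamma$ together with an element of $T^\tot$, and variables translate to projections.

\emph{Universes.} Let $A:\I\to\Sp^\epsilon$, and let $R$ be an $\epsilon$-functional relation between $A(0)$ and $A(1)$. Define $(\Un^\epsilon)^\CC(A,R)$ to be the type of $\UU$-valued families $C(a,s)$, for $a:\Sec(A)$ and $s:R(a\,0,a\,1)$, whose span is exact. For the type $\El\,A$, the data (1) and (2) are then the two components of $A^\CC$.

To prove exactness for $\Un^\epsilon$, fix $A$ and first ignore functionality. A pair $(R,C)$ is a span of equivalences over $A(0)\times A(1)$ with left foot $\Sec(A)$. By univalence such spans form a contractible type, and at its center $R$ is $\hom^A$. Functionality is a proposition, and it holds for $\hom^A$ by (S1) or its dual. So the left leg is an equivalence. Under it the right leg becomes $A\mapsto(A(0),A(1),\hom^A)$. Since $\hom^A$ is the graph of transport, this is an equivalence by (S4) or its dual.

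\emph{Constants.} Put $\lceil G\rceil^\CC(a,s)=\sum_{g:G}\bigl((\lambda i.\,g,\refl)=(a,s)\bigr)$ and $\lceil g\rceil^\CC=(g,\refl)$. The span is equivalent to $G^\I\leftarrow G\to\sum_{g_0,g_1}(g_0=g_1)$, which is exact because $G$ is a groupoid. Put $1^\CC=1$.

\emph{Sums and external products.} Define $(-)^\CC$ by the corresponding sum or product, and translate terms componentwise. For a sum, each leg is a fiberwise equivalence over an equivalence. For an external product, each leg is a product of equivalences.

\emph{Identity types.} Let $E$ be $t=_Tt'$. For $p:E^\arr$ and $q:E^\RR(p\,0,p\,1)$ put
\[
  E^\CC(p,q)=\bigl((\mathbf t,\lambda i.\,\refl,\refl)=(\mathbf t',p,q)\bigr),
\]
an identification in the type of all triples $(\mathbf t',p,q)$, with $\mathbf t$ fixed. As before, $\refl$ translates to $\refl$ and path induction to one path induction on this identification. The $\beta$-rule is again preserved judgmentally.

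The span for $E$ depends on $t'$ only through $\mathbf t'$, so we may regard $\mathbf t':T^\tot$ as a variable. It suffices to show that all three types in the span have contractible sum over $\mathbf t'$. For $E^\tot$ this sum is a singleton by definition. For $E^\arr$, the left leg for $T$ identifies it with $\sum_{b:T^\arr}\prod_i\sem t(\gamma\,i)=b\,i$, which is contractible by function extensionality. For $E^\rel$, the right leg for $T$ identifies it with the singleton based at $(t_0,t_1,t^\RR,\refl,\refl)$.

\emph{Products.} Let $F$ be $\Pi_{x:\El\,A}\,T$. Put
\[
  F^\CC(g,h)=\prod_{\mathbf a=(a,s,c):(\El\,A)^\tot}
  T^\CC_{\mathbf a}\bigl(\lambda i.\,g\,i\,(a\,i),\ h\,(a\,0)\,(a\,1)\,s\bigr),
\]
and translate abstraction and application to abstraction and application. For $\star\in\{\partial,\arr,\rel,\tot\}$ let $W^\star=\prod_{\mathbf a}T^\star_{\mathbf a}$. The span $W^\arr\leftarrow W^\tot\to W^\rel$ is exact by induction. Application gives maps $F^\star\to W^\star$ commuting with the legs, and we claim that
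\[
  F^\star\simeq F^\partial\times_{W^\partial}W^\star\qquad\text{for }\star=\arr,\rel,\tot .
\]
For $\arr$, reindex the product along the equivalence $(\El\,A)^\tot\to(\El\,A)^\arr$. The claim is then Corollary~\ref{cor:pi}(2). For $\rel$, reindex along the equivalence $(\El\,A)^\tot\to(\El\,A)^\rel$. The claim is then the definition of $F^\RR$. The claim for $\tot$ follows from these two, since $F^\CC$ is by definition the pullback of the family $\prod_{\mathbf a}T^\CC_{\mathbf a}$. The legs for $F$ are therefore base changes of equivalences.

\emph{Codes and equations.} A code translates to the data (1) and (2) of the type it names, so the decoding equations hold by definition. Each clause applies a fixed term of \TTT{} to the translations of the subexpressions, so the translation commutes with substitution. The $\beta$- and $\eta$-rules for the unit type, sums, and products follow from those of \TTT. This completes the recursion.

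A signature $\Gamma$ thus has an exact span
\[
  (\I\to\sem\Gamma)\ \longleftarrow\ \Gamma^\tot\ \longrightarrow\ \sum_{M,N}\Gamma^\RR(M,N)
\]
over $\sem\Gamma\times\sem\Gamma$, and taking fibers gives the required equivalences. By (3), a substitution induces a map of these spans, which proves naturality. The last assertion of the theorem was verified in the case of universes.
\end{proof}

In particular, each code $\Gamma\vdash A:\Un^\epsilon$ gives a functor $\sem\Gamma\to\Sp^\epsilon$ which acts on homomorphisms by $A^\RR$. So identities and composites in $\sem\Gamma$ are given on each sort by identities and composites of functions.

\begin{remark}
The theorem persists if we adjoin to \Sig{} a term former $\Gamma\vdash o:T$, without equations, interpreted by any element of $\prod_M\sem T(M)$. Indeed, by exactness for $\Gamma$ the type of possible pairs $(o^\RR,o^\CC)$ is equivalent to $\prod_{\Gamma^\tot}\sum_sT^\CC(\sem o\circ\gamma,s)$, and by exactness for $T$ this is contractible. For example, we may add codes for pushouts. The price is that $o^\RR$ is obtained from the action of $\sem o$ on arrows and is no longer given by an explicit clause.
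\end{remark}

\section{Sharpness}\label{sec:sharp}

\subsection{Arguments of mixed variance}\label{sec:mixed}

Fix finitely many sorts $X_m$, each with a sign $\epsilon_m$. The \emph{simple types} are generated by $\sigma::=X_m\mid\Bool\mid\sigma\to\sigma$. Define $\sgn(\sigma)\subseteq\{+,-\}$ by
\[
  \sgn(X_m)=\{\epsilon_m\},\qquad\sgn(\Bool)=\emptyset,\qquad
  \sgn(\rho\to\rho')=(-\sgn\rho)\cup\sgn\rho'.
\]
We call $\sigma$ \emph{mixed} if $\sgn(\sigma)$ contains both signs. Every simple type has the form $\tau_1\to\dots\to\tau_n\to\beta$ with $\beta$ a sort or $\Bool$, and the $\tau_k$ are its \emph{arguments}.

A \emph{simply typed signature} consists of such sorts and finitely many operations with arbitrary simple types $\sigma_l$. It need not be a signature in the sense of Definition~\ref{def:sig}. Its type of models is
\[
  \Mod=\sum_{X:\prod_m\Sp^{\epsilon_m}}\ \prod_l\sigma_l(X).
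\]
The clauses of Section~\ref{sec:homs} make sense for all simple types, with $\rho^\RR$ in place of $A^\RR$ for a domain $\rho$. So we still have a type of homomorphisms between any two models.

\begin{theorem}\label{thm:dichotomy}
Consider a simply typed signature.
\begin{enumerate}
\item If no $\sigma_l$ has a mixed argument, then \TTT{} proves that $\Mod$ is a category and that its arrows are equivalent to homomorphisms, compatibly with directed univalence on the sorts.
\item Otherwise both statements fail in the standard model: $\Mod$ is not Segal, and there is no such family of equivalences.
\end{enumerate}
\end{theorem}

For (1), induction shows that a simple type $\tau$ with $\sgn(\tau)\subseteq\{\epsilon\}$ has a code in $\Un^\epsilon$. Hence each $\sigma_l$ is a type of \Sig, and Theorem~\ref{thm:main} applies. The rest of this subsection proves (2). We argue externally and classically, and use one diagram of finite sets for all signatures.

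For $v\in\{0,1,2\}$ put $X_m(v)=\mathbb F_2^{3-v}$ and $\Bool(v)=\mathbb F_2$, and let $(\rho\to\rho')(v)$ be the set of all functions $\rho(v)\to\rho'(v)$. For $v\le w$ define a relation $\sigma_{vw}\subseteq\sigma(v)\times\sigma(w)$ as follows.
\begin{itemize}
\item For a positive sort, it is the graph of the projection $X_m(v)\to X_m(w)$ onto the first coordinates.
\item For a negative sort, it is the converse of the graph of the inclusion $X_m(w)\to X_m(v)$ which appends zeros.
\item For $\Bool$, it is equality.
\item Two functions are related if they send related arguments to related values.
\end{itemize}
Each $\sigma(v)$ is a vector space under pointwise operations. It contains distinct elements $\mathbf 0$ and $\mathbf 1$, given at base types by $0$ and $(1,0,\dots,0)$ and at function types by constant functions. Every $\sigma_{vw}$ relates $\mathbf0$ to $\mathbf0$ and $\mathbf1$ to $\mathbf1$.

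The following observation goes back to Friedman~\cite{friedman}.

\begin{lemma}\label{lem:per}
The relation $\sigma_{0v}$ is the graph of a surjective partial function $q_v$. Write $x\sim_vy$ if $q_vx$ and $q_vy$ are defined and equal. At a function type, $h\sim_vh'$ holds exactly when $a\sim_va'$ always implies $h\,a\sim_vh'a'$.
\end{lemma}

\begin{proof}
The base cases are clear. At a function type, $h$ is related to $k$ when $q_v(h\,a)=k(q_va)$ for all $a$ in the domain of $q_v$. Surjectivity at the domain type shows that $h$ determines $k$. Surjectivity at the codomain type shows that every $k$ arises from some $h$. Two functions $h,h'$ induce a common $k$ exactly when the stated condition holds.
\end{proof}

So $\sim_v$ is a partial equivalence relation on $\sigma(0)$, and $\sim_0$ is equality. We have $\mathbf0\sim_v\mathbf0$ and $\mathbf1\sim_v\mathbf1$, but $\mathbf0\not\sim_v\mathbf1$. By induction on types, $\sim_v$ is a linear subspace of $\sigma(0)^2$.

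Write $[a]_v=\{x\mid x\sim_va\}$, and let $\chi(Y)$ be the function with value $\mathbf1$ on $Y$ and $\mathbf0$ elsewhere. The sets $\{a\}\cup[a]_v$ and $[a]_v$ agree on the domain of $\sim_v$, so
\begin{equation}\label{eq:chi}
  \chi(\{a\}\cup[a]_v)\ \sim_v\ \chi([a]_v).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $v<w$. If $+\in\sgn\sigma$ then ${\sim_w}\not\subseteq{\sim_v}$ at $\sigma$. If $-\in\sgn\sigma$ then ${\sim_v}\not\subseteq{\sim_w}$ at $\sigma$.
\end{lemma}

\begin{proof}
This holds at the sorts by construction. The inductive step follows from two facts, valid for any indices $v\ne w$.

If ${\sim_v}\not\subseteq{\sim_w}$ at $\rho'$, then constant functions show the same at $\rho\to\rho'$.

If ${\sim_w}\not\subseteq{\sim_v}$ at $\rho$, then ${\sim_v}\not\subseteq{\sim_w}$ at $\rho\to\rho'$. To see this, choose $a\sim_wa'$ with $a\not\sim_va'$. The first function in~\eqref{eq:chi} sends $a$ to $\mathbf1$ and the second sends $a'$ to $\mathbf0$, so they are not related by $\sim_w$.
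\end{proof}

\begin{lemma}\label{lem:mixed}
If $\tau$ is mixed, there is $e\in\tau(0)$ with $e\sim_2e$ and $e\not\sim_1e$.
\end{lemma}

\begin{proof}
We use induction on $\tau$, which must have the form $\rho\to\rho'$. At least one of the following cases applies. The choices in the last two are supplied by Lemma~\ref{lem:sign}.

\emph{Case 1: $\rho'$ is mixed.} Take the constant function at the element given by induction.

\emph{Case 2: $+\in\sgn\rho$ and $+\in\sgn\rho'$.} Choose $a\sim_1a'$ with $a\ne a'$, and $b\sim_2b'$ with $b\not\sim_1b'$. Let $e$ send $a$ to $b$ and everything else to $b'$. All values of $e$ are related by $\sim_2$, so $e\sim_2e$. But $e\,a\not\sim_1e\,a'$.

\emph{Case 3: $-\in\sgn\rho$, and either $+\in\sgn\rho$ or $-\in\sgn\rho'$.} Choose $a\sim_1a'$ with $a\not\sim_2a'$. If $a\neq a'$, take $e=\chi(\{a\}\cup[a]_2)$. Then $e\sim_2e$ by~\eqref{eq:chi}, while $e\,a=\mathbf1$ and $e\,a'=\mathbf0$.

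Suppose instead that $a=a'$, so that $a\sim_1a$ and $a$ is outside the domain of $\sim_2$. If $+\in\sgn\rho$, choose $x\sim_1y$ with $x\ne y$. Since also $x\sim_1x$, linearity gives $a\sim_1a+y-x$. Replacing $a'$ by $a+y-x$ returns us to the previous paragraph. If $-\in\sgn\rho'$, choose $b$ with $b\not\sim_1b$, and let $e$ send $a$ to $b$ and everything else to $\mathbf0$. Then $e$ vanishes on the domain of $\sim_2$, so $e\sim_2e$. But $e\,a\not\sim_1e\,a$.
\end{proof}

We now realize these relations in the model. By a \emph{graph} we mean a set with a reflexive relation. Its nerve is the cubical set whose $n$-cubes are the relation-preserving maps out of $[1]^n$. The nerve of the poset $[2]$ is $\Delta^2$. The sets $\sigma(v)$ and relations $\sigma_{vw}$ form a graph $H_\sigma$ over $[2]$.

\begin{lemma}\label{lem:nerve}
In the standard model there is a map $\xi:\Delta^2\to\prod_m\Sp^{\epsilon_m}$ such that, for every simple type $\sigma$, the family $\sigma\circ\xi$ is the nerve of $H_\sigma\to[2]$.
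\end{lemma}

\begin{proof}
For a sort, $H_{X_m}\to[2]$ is a discrete opfibration or a discrete fibration of posets, according to the sign. Its nerve is thus covariant or contravariant, and (S1) and its dual provide $\xi$. The claim for $\Bool$ is clear.

By the definition of the relations, $H_{\rho\to\rho'}$ is the exponential of $H_{\rho'}$ by $H_\rho$ in graphs over $[2]$. The nerve is fully faithful and preserves pullbacks, and every representable is a nerve. Testing against representables therefore shows that it preserves this exponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
Let $\sigma=\tau_1\to\dots\to\tau_n\to\beta$ be the type of an operation with $\tau_k$ mixed, and take $e\in\tau_k(0)$ from Lemma~\ref{lem:mixed}. Define $F\in\sigma(0)$ by
\[
  F\,x_1\cdots x_n=\begin{cases}\mathbf1&\text{if }x_k=e,\\ \mathbf0&\text{otherwise.}\end{cases}
\]
Since $q_1e$ is undefined, $(F,\mathbf0)\in\sigma_{01}$. Also $(\mathbf0,\mathbf0)\in\sigma_{12}$. However $q_2e$ is defined, and taking the other arguments to be $\mathbf0$ shows that $(F,\mathbf0)\notin\sigma_{02}$.

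Interpret all other operations by $\mathbf0$. By Lemma~\ref{lem:nerve} we obtain a horn $h:\Lambda^2_1\to\Mod$ over the restriction of $\xi$, such that no section over the long edge of $\xi$ joins its two ends. Suppose $\Mod$ were Segal, so that $h$ had a filler. Since $\prod_m\Sp^{\epsilon_m}$ is Segal, the projection of this filler would agree with $\xi$ relative to the horn. Its long edge would then be a section of the excluded kind.

For the second claim, let $j:\I$ be a variable and put
\[
  M_j=h(j,0),\qquad N_j=h(1,j),\qquad x_j=\lambda i.\,\xi(i\lor j,i\land j).
\]
Let $\varphi(j)$ say that the functions on sorts given by $x_j$ form a homomorphism from $M_j$ to $N_j$. Then $\varphi(0)$ and $\varphi(1)$ hold, as they are the relations over the edges $01$ and $12$.

Cubes in a nerve are determined by their vertices, so equality in a nerve is $\neg\neg$-stable. The proposition $\varphi(j)$ is an iterated dependent product of such equalities, so it is $\neg\neg$-stable as well. Moreover $\neg\neg(j=0\lor j=1)$ holds in cubical sets, because every cube has a vertex. Hence $\varphi(j)$ holds for all $j$.

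An equivalence as in (1) would now give a family of arrows $m_j$ from $M_j$ to $N_j$ over $x_j$. The diagonal $j\mapsto m_j(j)$ lies over the long edge of $\xi$ and joins $h(0,0)$ to $h(1,1)$. This is again a section of the excluded kind.
\end{proof}

\subsection{$\Sp$ is the largest directed univalent universe of groupoids}

The definition of directed univalence in~\cite[\S1.1]{gwb} asks only for some equivalence between arrows and functions. For a universe of groupoids, this already implies covariance.

\begin{theorem}\label{thm:largest}
Let $E:V\to\UU$ be a family with equivalences $\phi:\hom_V(A,B)\simeq(E\,A\to E\,B)$ for all $A,B:V$, subject to no equations. Assume one of the following:
\begin{enumerate}
\item[(a)] each $E\,A$ is $\I$-null;
\item[(b)] for all $A:V$ and $x,y:E\,A$ we have $\mathsf{Id}(x,y):V$ with $E(\mathsf{Id}(x,y))\simeq(x=y)$.
\end{enumerate}
Then $E$ is covariant and $\phi$ is its transport.

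If these data are crisp, then $E$ factors through a fully faithful map $V\to\Sp^+$, and $V$ is Segal. This map is an equivalence exactly when $\flat V\to\flat\Sp^+$ is.
\end{theorem}

\begin{proof}
First we show that (b) implies (a). Given $u:\I\to E\,A$ and $i:\I$, apply $\phi$ to the arrow $j\mapsto\mathsf{Id}(u\,0,u(i\land j))$ and evaluate at $\refl$. This gives $u\,0=u\,i$, so evaluation at $0$ is inverse to the inclusion of constant arrows.

Now assume (a). Let $e_A:E\,A\to E\,A$ be the image under $\phi$ of the constant arrow at $A$. For $F:\I\to V$ and $s\le t$, let $\phi_{s,t}:E(F\,s)\to E(F\,t)$ be the image of the arrow $k\mapsto F(s\lor(k\land t))$. Thus $\phi_{t,t}=e_{Ft}$ and $\phi_{0,1}=\phi(F)$.

The map $t\mapsto\phi_{t,1}\circ\phi_{0,t}$ is an arrow in the $\I$-null type $E(F\,0)\to E(F\,1)$, so its endpoints are equal. Hence $\phi(f)\circ e_A=e_B\circ\phi(f)$ for all $f:\hom_V(A,B)$. Since $\phi$ is an equivalence, $e_A$ commutes with every endomap of $E\,A$. Using the constant map at $a$, we get $e_A(a)=a$. So each $e_A$ is the identity.

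For $a:E(F\,0)$ define the section $\ell(a)=\lambda t.\,\phi_{0,t}(a)$. Then $\ell(a)(0)=a$. Conversely, let $x$ be a section of $E\circ F$ and fix $t$. The arrow $s\mapsto\phi_{s\land t,t}(x(s\land t))$ in $E(F\,t)$ runs from $\ell(x\,0)(t)$ to $x\,t$, so these are equal by (a). Therefore $\ell$ is inverse to evaluation at $0$. This shows that $E$ is covariant with transport $\phi$.

In the crisp case (S1) gives a map $V\to\Sp^+$. Its action on hom-types, followed by the equivalence (S4), is $\phi$. So it is fully faithful, that is, orthogonal to $\partial\I\to\I$. By products and composition it is orthogonal to the vertex inclusions $(\partial\I)^n\to\I^n$. It is then orthogonal to the vertex inclusion of $\Delta^2$, which is a retract of that of $\I^2$, and to the vertex inclusion of $\Lambda^2_1$, which is a composite of pushouts of $\partial\I\to\I$. By cancellation it is inner, so $V$ is Segal.

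Finally, $V^{\I^n}\to(\Sp^+)^{\I^n}$ is a base change of $V^{2^n}\to(\Sp^+)^{2^n}$. If $\flat V\to\flat\Sp^+$ is an equivalence, both maps become equivalences after applying $\flat$. We conclude because cubes separate. The converse is immediate.
\end{proof}

Thus $\Sp$ is determined by a finite list of properties: it is a directed univalent universe of groupoids whose crisp points are the crisp groupoids in $\UU$. No condition on higher simplices needs to be imposed.

\section{Consequences of the principle}\label{sec:consequences}

\subsection{Algebraic and dependently sorted structures}

Every higher inductive-inductive signature of Kaposi and Kov\'acs~\cite{kk} is a signature in our sense which uses only $\Un^+$, provided its infinitary arities lie in $\Sp^-$. All crisp groupoids in $\UU$ satisfy this proviso. So Theorem~\ref{thm:main} allows dependent sorts, paths of any dimension, paths between sorts, and arbitrary uses of path induction.

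Axioms behave as expected. If a code $B:\Un^+$ is interpreted by a proposition in the target model, then each $B^\RR(b_0,b_1)$ is an identity type of that proposition and is contractible. The same then holds for products of such codes. Hence the axiom that a sort is a set contributes nothing to the type of homomorphisms, and neither does a universally quantified equation in such a sort. This gives the statement conjectured in~\cite[\S7.3]{gwb}.

\begin{corollary}
For every finitely presented many-sorted algebraic theory, the models whose carriers are sets in $\Sp$ form a category. Its arrows are the families of functions which commute with the operations.
\end{corollary}

\subsection{Higher-order and mixed-variance structures}

For the signature $(A:\Un^+,\ B:A\to\Un^-)$, Theorem~\ref{thm:main} gives a category with
\[
  \hom\bigl((A_0,B_0),(A_1,B_1)\bigr)\simeq\sum_{f:A_0\to A_1}\prod_{a:A_0}\bigl(B_1(f\,a)\to B_0(a)\bigr).
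\]
These are the morphisms of containers, or dependent lenses, with no truncation assumed.

For the signature $(X:\Un^+,\ O:(X\to\Bool)\to\Un^-)$ it gives
\[
  \hom\bigl((X_0,O_0),(X_1,O_1)\bigr)\simeq\sum_{f:X_0\to X_1}\prod_{Y:X_1\to\Bool}\bigl(O_1(Y)\to O_0(Y\circ f)\bigr).
\]
When $O$ is the predicate of being open, this is the definition of a continuous map. By contrast, the operation $\mathsf{fix}$ from the introduction has the mixed argument $X\to X$, and Theorem~\ref{thm:dichotomy}(2) applies to it.

\subsection{Free theorems from initiality}

The free theorems of~\cite[\S7.1]{gwb} concern operations between functors of a single variance. Theorem~\ref{thm:main} also reaches arguments such as $X\to X$, which are not functorial in $X$.

\begin{corollary}
Let $M:\sem\Gamma$ be such that $\Gamma^\RR(M,N)$ is contractible for all $N$, and let $\Gamma\vdash A:\Un^+$. Then evaluation $\prod_N\sem A(N)\to\sem A(M)$ is an equivalence. In particular,
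\[
  \Bigl(\prod_{X:\Sp}X\to(X\to X)\to X\Bigr)\simeq\mathbb N,
  \qquad
  \Bigl(\prod_{X:\Sp}\prod_{x:X}(x=x)\to X\Bigr)\simeq S^1.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $M$ is initial in $\sem\Gamma$. The family $\sem A$ is covariant, and evaluation of sections of a covariant family at an initial object is an equivalence~\cite[\S9]{rs}.

For the two examples, take the signatures $(X:\Un^+,\ z:X,\ s:X\to X)$ and $(X:\Un^+,\ x:X,\ p:x=x)$. Both $\mathbb N$ and $S^1$ lie in $\Sp$ by (S2). The hypothesis on $\Gamma^\RR$ is their usual universal property~\cite[\S\S5.4, 6.2]{hott}.
\end{proof}

\section{Conclusions and related work}

We have extended directed univalence from $\Sp$ to the models of all signatures over $\Sp^+$ and $\Sp^-$. For simply typed signatures we have found its exact range, and we have shown that $\Sp$ cannot be enlarged as a directed univalent universe of groupoids.

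\subsection{Related work}

\paragraph{Directed univalence.}
We take the construction of $\Sp$ and all of Proposition~\ref{prop:S} from Gratzer, Weinberger, and Buchholtz~\cite{gwb}, who build on Weaver and Licata~\cite{wl}. Their later paper~\cite{gwbcat} gives instances of the structure homomorphism principle over the universe of categories. Cavallo, Riehl, and Sattler~\cite{crs} illustrate the principle with magmas, and three instances are derived from a parametricity axiom in~\cite{cayley}. A work entitled \emph{Homomorphisms of structures in simplicial type theory} is cited in~\cite{lgh}. We have not been able to consult it, and it may overlap with cases of Theorem~\ref{thm:main}. Theorem~\ref{thm:largest} is a directed counterpart of the known fact that any family of equivalences $(A=B)\simeq(A\simeq B)$ implies univalence.

\paragraph{Signatures and translations.}
The theory \Sig{} extends that of Kaposi and Kov\'acs~\cite{kk}, who compute homomorphisms but leave the categorical structure to future work. Capriotti and Sattler~\cite{cs} construct complete Segal types of algebras for higher inductive-inductive signatures as semisimplicial types. In Theorem~\ref{thm:main} the category is instead the type of models itself, with its intrinsic arrows. Our translation $(-)^\RR$ is that of Bernardy, Jansson, and Paterson~\cite{bjp}. The use of spans of equivalences in $(-)^\CC$ follows~\cite{tts,kl}. An analogous principle for bridge types appears in~\cite{vnd}, and variance is tracked in the higher-order signatures of~\cite{anst}.

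\paragraph{Cylinders and exponentiability.}
Corollary~\ref{cor:pi}(1) is an internal form of the classical exponentiability of left and right fibrations~\cite{af}. Colimit presentations of arrows in the covariant universe are discussed in~\cite{crs}. Bakke, Sterling, Williams, and Ye~\cite{bswy} compare mapping cylinders with gluing constructions synthetically, and explain why the two cannot agree for all types in all contexts. Lemma~\ref{lem:cylinder} concerns only families in $\Sp^+$.

\paragraph{Composition of logical relations.}
It is well known that logical relations need not compose~\cite{hs}. For positive sorts, the simple types without mixed arguments correspond to the \emph{composable} types which Quigley singles out for set-based models~\cite[Definition~4.3]{quigley}, and we claim no novelty for that class. Theorem~\ref{thm:dichotomy} shows that the condition is necessary and sufficient for each half of the structure homomorphism principle.

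\subsection{Future work}

Our exact classification is for simple types. For dependent signatures we prove only that the variance discipline is sufficient, and it is not necessary in general, since a mixed type may be equivalent to an unmixed one. Our sorts are also groupoids. Sorts in the universe of categories of~\cite{gwbcat} should lead to lax homomorphisms, and would require a replacement for Lemma~\ref{lem:cylinder}. Finally, we do not know whether Theorem~\ref{thm:largest} holds with neither (a) nor (b) assumed.

\end{document}
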